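\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\wT}{\widetilde T}
\newcommand{\calS}{\mathcal S}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Optimal matrix regularization\\ of non-commutative tori by projection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kitsunezaki and Uehara regularized the non-commutative two-torus by
projecting non-unitary plane waves onto the lowest $N$ Fock states.
Their products converge element by element. We give a projection of
unitary plane waves, in any dimension $d$, whose products converge in
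operator norm along a sequence of sizes. For every non-degenerate torus
the rate is the best that any matrices can attain, up to a factor
depending only on $d$. This rests on a lower bound valid for every torus
and every $N$: the least error attainable with matrices of size at most
$N$ is comparable to the distance to the nearest fuzzy torus of size at
most $N$. For almost every torus this error is $N^{-4/d+o(1)}$.
\end{abstract}

\section{Introduction}

Non-commutative tori describe wrapped D-branes in a constant $B$ field
\cite{SW}, and finite matrices are the standard regulator for fields on
them \cite{AMNS}. Let $\Theta$ be a real antisymmetric $d\times d$
matrix, $d\ge2$. By \emph{plane waves} for $\Theta$ we mean unitary
operators $T_k$ with
\begin{equation}
 T_kT_l=e^{i\pi k\cdot\Theta l}\,T_{k+l}\qquad(k,l\in\Z^d).
 \label{eq:pw}
\end{equation}
Those of unit momentum, $U_1,\dots,U_d$, obey
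$U_iU_j=e^{2\pi i\Theta_{ij}}U_jU_i$. We call $\Theta$
\emph{non-degenerate} if $\Theta k\notin\Z^d$ for all $k\neq0$. For
$d=2$ this means that $\Theta_{12}$ is irrational.

Finite matrices solve eq.(\ref{eq:pw}) only for a rational matrix
$\Theta'$. In a suitable basis of $\Z^d$, such a matrix is a direct sum
of blocks $(p_r/q_r)\Sigma$ and zeros, where
$\Sigma=\bigl(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\bigr)$ and
the fractions are in lowest terms. Tensor products of clock and shift
matrices then give plane waves $w_k$ of size
\[
 N(\Theta')=\prod_r q_r ,
\]
the \emph{fuzzy torus}. The lattice
$K(\Theta')=\{k\in\Z^d:\Theta'k\in\Z^d\}$ has index $N(\Theta')^2$.
Since $w_lw_kw_l^\dagger=e^{2\pi il\cdot\Theta'k}w_k$, we have
$\tr w_k=0$ for $k\notin K(\Theta')$. Hence representatives of
$\Z^d/K(\Theta')$ label an orthonormal basis of matrices for the
normalized trace.

The entries of $w_k$ vary with the size, and Kitsunezaki and Uehara
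\cite{KU} observed that this can spoil products in the limit. Their
remedy, for $d=2$, is to fix the operators
$e^{2\pi i\lambda(m\hat a+in\hat a^\dagger)}$ and project them onto the
lowest $N$ Fock states. They showed that an $N\times N$ grid of momenta
gives a basis of matrices\footnote{Ref.~\cite{KU} states this for any
$N^2$ momenta, but the Vandermonde argument there needs a grid. The
momenta $(m,0)$ give polynomials in a single $N\times N$ matrix, which
span at most $N$ dimensions.} and that products converge element by
element. These operators are unbounded, and no rate is obtained.

For unitary plane waves there is a natural measure of the error. Given
an orthogonal projection $P\ne0$ of finite rank, put
\[
 \wT_k=PT_kP,\qquad
 \varepsilon(P)=\max_i\|[P,U_i]\|^2
 =\max_{|k|=1}\|P-\wT_k^\dagger\wT_k\| .
\]
Then
\begin{equation}
 \|\wT_k\wT_l-PT_kT_lP\|=\|PT_k(1-P)T_lP\|
 \le|k|_1|l|_1\,\varepsilon(P),
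 \label{eq:prod}
\end{equation}
where $|k|_1=\sum|k_i|$, and $\varepsilon(P)$ is the best constant in
this inequality. By linearity it controls the star product of any two
smooth fields. We compare three numbers:
\begin{itemize}
\item $\varepsilon_N$, the infimum of $\varepsilon(P)$ over all plane
 waves for $\Theta$ and all $P$ of rank at most $N$;
\item $\delta_N$, the minimum of
 $\max_{i,j}\|u_iu_j-e^{2\pi i\Theta_{ij}}u_ju_i\|$ over all unitary
 matrices $u_1,\dots,u_d$ of a common size at most $N$;
\item $\rho_N$, the minimum of $\|\Theta-\Theta'\|$ over rational
 $\Theta'$ with $N(\Theta')\le N$.
\end{itemize}

Upper bounds have a long history. For $d=2$, Pimsner and Voiculescu
\cite{PV} obtained norm approximations from continued fractions. These
were applied to field theory in \cite{LLS}, and their rates were worked
out in \cite{Brown}. Norm continuity in $\Theta$ was established in
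\cite{HR,Gao}. The dilations of Gerhold and Shalit \cite{GS}, extended
to all $d$ in \cite{GPSS}, give $\varepsilon_N\le\pi\rho_N$, as we
recall below. Recent work treats the convergence of spectral triples
and of spectral truncations \cite{Lat,BGS}.

The lower bounds known to us come from the determinant of a commutator
\cite{EL,CF}. They force the matrix size times $\Theta$ to be close to
an integer matrix, which settles the order of $\delta_N$ for $d\le3$.
For $d\ge4$ they miss the size of a fuzzy torus, since a matrix
$\Theta'$ with common denominator $q$ can have
$N(\Theta')=q^{\lfloor d/2\rfloor}$. They leave open whether other
matrices do much better than clock and shift matrices. Our main result
is that none do. Throughout, $c,C,C_0,C_1$ are positive constants
depending only on $d$.

\begin{theorem}\label{th:opt}
For every $\Theta$ and every $N\ge1$,
\[
 c\,\rho_N\le\delta_N\le6\,\varepsilon_N\le6\pi\rho_N .
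\]
\end{theorem}

The optimum can be reached while keeping the features sought in
\cite{KU}. Call a sequence of rational matrices $\Theta^m\to\Theta$
\emph{faithful} if each $k\ne0$ lies in only finitely many
$K(\Theta^m)$. For non-degenerate $\Theta$ this is automatic. Faithful
sequences exist for every $\Theta$, since each condition
$\Theta'k\notin\Z^d$ is open and dense.

\begin{theorem}\label{th:reg}
Let $\Theta^m\to\Theta$ be faithful, and fix sets $\mathcal K_m$ of
representatives of $\Z^d/K(\Theta^m)$. There are plane waves for
$\Theta$ on the Fock space and a subsequence of $m$ with the following
properties, where $P_N=\sum_{n<N}\ket n\bra n$.
\begin{enumerate}
\item[(a)] For every $N$, some $N^2$ of the matrices $P_NT_kP_N$ form
 a basis, and real fields are mapped onto all Hermitian matrices.
 Products converge strongly as $N\to\infty$.
\item[(b)] For $N=N(\Theta^m)$ along the subsequence,
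\[
 \varepsilon(P_N)\le(\pi+o(1))\|\Theta-\Theta^m\|,\qquad
 N^{-1}\tr\wT_k\to\delta_{k,0}.
\]
 After normalization, the $\wT_k$ with $k\in\mathcal K_m$ have a Gram
 matrix whose norm distance from the identity tends to zero.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th:rate}
\begin{enumerate}
\item[(a)] If $\Theta$ is not rational, then $\rho_N\le CN^{-4/d}$ for
 infinitely many $N$.
\item[(b)] For almost every $\Theta$, each of
 $\varepsilon_N,\delta_N,\rho_N$ equals $N^{-4/d+o(1)}$.
\item[(c)] If $d$ is even and $\Theta$ is a direct sum of blocks
 $\theta_r\Sigma$ with badly approximable $\theta_r$, all three lie
 between positive multiples of $N^{-4/d}$ for all $N$.
\end{enumerate}
\end{theorem}

For comparison, the determinant bound only excludes exponents above
$1+2/(d(d-1))$ for typical $\Theta$. This is larger than $4/d$ for
every $d\ge4$, and it does not tend to zero with growing $d$.

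\begin{corollary}
For non-degenerate $\Theta$, the regularization in
Theorem~\ref{th:reg} can be chosen so that both
$\varepsilon(P_N)\le C\delta_N$ and $\varepsilon(P_N)\le CN^{-4/d}$
hold along the subsequence.
\end{corollary}

Indeed, take the sizes in Theorem~\ref{th:rate}(a), let $\Theta^m$
attain $\rho_N$ at these sizes, and apply Theorems~\ref{th:opt}
and~\ref{th:reg}.

Section~\ref{sec:con} constructs the projection.
Sections~\ref{sec:ch} and~\ref{sec:opt} prove the lower bound, and
Section~\ref{sec:rate} computes the rate. We close with the sharp
constant for $d=2$ and a remark on area-preserving diffeomorphisms.

\section{Construction and independence of the projected plane waves}
\label{sec:con}

Here we prove the last two inequalities of Theorem~\ref{th:opt}, and
then Theorem~\ref{th:reg}.

We start with the dilation of \cite{GS,GPSS}. Let $\Theta'$ be rational
and put $\Delta=\Theta-\Theta'$ and $|\Delta|=(\Delta^T\Delta)^{1/2}$.
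In suitable orthonormal coordinates, $\Delta$ is a direct sum of blocks
$\omega_r\Sigma$ with $\omega_r\ge0$, and possibly a zero. In these
coordinates set
\[
 D_k=\exp\sum_r(z_r\hat a_r^\dagger-\bar z_r\hat a_r),\qquad
 z_r=\sqrt{\pi\omega_r}\,(k_{2r-1}-ik_{2r}).
\]
The $D_k$ are plane waves for $\Delta$, so $S_k=w_k\otimes D_k$ are
plane waves for $\Theta$. With the isometry $V\xi=\xi\otimes\ket0$ we
get
\begin{equation}
 \phi(k):=V^\dagger S_kV=e^{-\frac\pi2k\cdot|\Delta|k}\,w_k .
 \label{eq:gauss}
\end{equation}
Thus $\varepsilon(VV^\dagger)\le1-e^{-\pi\|\Delta\|}$, which gives
$\varepsilon_N\le\pi\rho_N$.

Next take any $P$, write $\varepsilon=\varepsilon(P)$ and $A_i=PU_iP$,
and let $u_i$ be a unitary polar factor of $A_i$ on the range of $P$.
Then $\|A_i-u_i\|\le\varepsilon$, and eq.(\ref{eq:prod}) gives
\begin{equation}
 \|A_iA_j-e^{2\pi i\Theta_{ij}}A_jA_i\|\le2\varepsilon .
 \label{eq:AA}
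\end{equation}
Hence $\delta_N\le6\varepsilon_N$.

In eq.(\ref{eq:gauss}) the representation changes with $\Theta'$. To
obtain a single representation we embed each matrix in a later one.
The next lemma is a finite-dimensional form of the absorption argument
behind Voiculescu's theorem \cite{Voi}. For a faithful sequence, write
$n_m,w^m_k,\Delta_m,\phi_m$ for the data of $\Theta^m$. Note that
$n_m\to\infty$, because $K(\Theta^m)\supset n_m^2\Z^d$. For the same
reason $\Delta_m\ne0$ for large $m$.

\begin{lemma}\label{lem:emb}
Let $\phi$ be as in eq.(\ref{eq:gauss}), of size $n$. Let
$F\subset\Z^d$ be finite and $\eta>0$. For all large $m$ there is an
isometry $Y:\C^n\to\C^{n_m}$ with
$\|Y^\dagger\phi_m(k)Y-\phi(k)\|\le\eta$ for $k\in F$.
\end{lemma}

\begin{proof}
Choose a cube $Q\subset\Z^d$ with $|Q\cap(Q-k)|\ge(1-\eta/2)|Q|$ for
$k\in F$. Let $\mathcal G$ be the finite-dimensional span of the spaces
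$S_l^\dagger V\C^n$, $l\in Q$.

Consider a map $\Omega_m:\mathcal G\to\C^{n_m}$ with independent
centered complex Gaussian entries of variance $1/n_m$. The matrix
$\Omega_m^\dagger w^m_k\Omega_m$ has mean $n_m^{-1}\tr w^m_k$ times the
identity, and each entry has variance $1/n_m$. By faithfulness and
Chebyshev's inequality, we can fix the $\Omega_m$ so that
$\Omega_m^\dagger w^m_k\Omega_m\to\delta_{k,0}$ for all $k$ in any
prescribed finite set. Put
\[
 Y_m=|Q|^{-1/2}\sum_{l\in Q}w^m_l\,\Omega_m\,S_l^\dagger V .
\]
In the double sum over $l',l$ for $Y_m^\dagger w^m_kY_m$, only the
terms with $l'=k+l$ survive in the limit. For $k\in F\cup\{0\}$ this
gives
\[
 Y_m^\dagger w_k^mY_m\to\frac1{|Q|}\sum_{l,\,k+l\in Q}
 e^{i\pi k\cdot\Theta l}V^\dagger S_{k+l}S_l^\dagger V
 =\frac{|Q\cap(Q-k)|}{|Q|}\,\phi(k).
\]
In particular $Y_m^\dagger Y_m\to1$. Since
$\|\phi_m(k)-w^m_k\|\to0$, we may take
$Y=Y_m(Y_m^\dagger Y_m)^{-1/2}$.
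\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:reg}]
We choose $m_1<m_2<\cdots$ inductively, with $\Delta_{m_j}\neq0$. Given
$m_j$, take a finite set $F_j\supset F_{j-1}\cup\mathcal K_{m_j}$
containing all $|k|\le j$, and a positive number
\[
 \eta_j\le\min(\eta_{j-1}/2,\|\Delta_{m_j}\|^2).
\]
The matrices $\phi_{m_j}(k)$, $k\in\mathcal K_{m_j}$, are non-zero and
orthogonal. So we can also require that any family within $\eta_j$ of
them has, after normalization, a Gram matrix within $1/(j+1)$ of the
identity. Lemma~\ref{lem:emb} with $F_j$ and $\eta_j/2$ supplies
$m_{j+1}$ and an isometry $\C^{N_j}\to\C^{N_{j+1}}$, where
$N_j=n_{m_j}$ and $N_{j+1}>N_j$.

Complete the union of these spaces and identify it with the Fock
space, so that $\C^{N_j}$ is the range of $P_{N_j}$. Extend all
matrices by zero. For fixed $j$ and $k$, the sequence
$P_{N_j}\phi_{m_i}(k)P_{N_j}$ is Cauchy in $i$. Hence the contractions
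$\phi_{m_i}(k)$ have a weak limit $T_k$, and
\begin{equation}
 \|P_{N_j}T_kP_{N_j}-\phi_{m_j}(k)\|\le\sum_{i\ge j}\eta_i/2\le\eta_j
 \qquad(k\in F_j).
 \label{eq:close}
\end{equation}
Since $P_{N_j}T_kP_{N_j}\to T_k$ strongly, also $w^{m_j}_k\to T_k$
strongly. Products of contractions pass to strong limits, so
eq.(\ref{eq:pw}) holds and $T_0=1$. The contraction $T_k$ has the
contraction $T_{-k}$ as its inverse and is therefore unitary.

Part (b) now follows from eqs.(\ref{eq:gauss}) and (\ref{eq:close}).
In particular the projected plane waves span all matrices at each size
$N_j$. Projecting further, they span all matrices at every $N\le N_j$.
Projection commutes with taking adjoints, and $P_N\to1$ strongly. This
proves (a).
\end{proof}

\section{Chern character of approximate plane waves}
\label{sec:ch}

We now attach to any approximate solution an integral form that is
close to a multiple of $e^\Theta$. The construction is a twisted and
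quantitative version of the almost flat bundles of \cite{CGM}.

Let $\calS=\bigwedge\R^d$ be the space of constant forms, with the
monomials in the $dx_i$ as an orthonormal basis, and let $\calS_\Z$ be
their integer span. Write $[\nu]_r$ for the part of degree $r$ and
$\rk\nu=[\nu]_0$. We identify $\Theta$ with
$\sum_{i<j}\Theta_{ij}dx_i\wedge dx_j$. Call an even form
$\mu\in\calS_\Z$ of rank $N\ge1$ \emph{$(\Theta,\tau)$-flat} if
\[
 \bigl|[e^{-\Theta}\mu]_{2r}\bigr|\le N\tau^r\qquad(r\ge1).
\]
Multiplying by $e^{\Theta-\Theta'}$ shows that such a form is also
$(\Theta',\,C\tau+C\|\Theta-\Theta'\|)$-flat.

\begin{lemma}\label{lem:ch}
Suppose that $N\times N$ unitary matrices satisfy
$\|u_iu_j-e^{2\pi i\Theta_{ij}}u_ju_i\|\le\delta$, with
$0<\delta\le c$. Then there is a $(\Theta,C\delta)$-flat form of
rank~$N$.
\end{lemma}

\begin{proof}
Put $M_k=e^{-i\pi\sum_{i<j}k_i\Theta_{ij}k_j}u_1^{k_1}\cdots
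u_d^{k_d}$. Reordering the factors one pair at a time gives
\begin{equation}
 \|M_kM_l-e^{i\pi k\cdot\Theta l}M_{k+l}\|\le|k|_1|l|_1\delta .
 \label{eq:M}
\end{equation}
On $\ell^2(\Z^d)\otimes\C^N$, let the plane waves
$L_m\ket k=e^{i\pi m\cdot\Theta k}\ket{k+m}$ act on the first factor.
Fix a real $\chi\in C_c^\infty(\R^d)$ with $\sum_k\chi(x-k)^2=1$.
Define isometries from $\C^N$ into this space by
\[
 v_m(x)=\sum_k\chi(x-k)\,e^{i\pi m\cdot\Theta k}\,
 \ket k\otimes M_{k-m}^\dagger=L_mv_0(x-m),
\]
and put $H(x)=\sum_m\chi(x-m)^2v_m(x)v_m(x)^\dagger$. Then
$H(x+n)=L_nH(x)L_n^\dagger$ for $n\in\Z^d$.

On the unit cube only boundedly many $k$ and $m$ occur. There
eq.(\ref{eq:M}) gives $v_m=v_0M_{-m}^\dagger+O(\delta)$, and hence
$H=p_0+O(\delta)$ with $p_0=v_0v_0^\dagger$. These estimates hold in
operator norm, together with first derivatives, with constants
depending only on $d$. For small $\delta$,
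\[
 p(x)=\frac1{2\pi i}\oint_{|z-1|=1/2}(z-H(x))^{-1}dz
\]
is therefore a smooth projection of rank $N$. It has the covariance of
$H$, and $p=p_0+O(\delta)$ in the same sense.

We have $v_0^\dagger dv_0=0$ and $dv_0^\dagger\wedge dv_0=0$, so
$p_0\,dp_0\wedge dp_0\,p_0=0$. It follows that
\[
 R=p\,dp\wedge dp\,p=O(\delta)
\]
on the cube, and by covariance everywhere.

The unitaries $G_n(x)=e^{-i\pi n\cdot\Theta x}L_n$ satisfy
$G_{n+m}(x)=G_n(x+m)G_m(x)$. They glue the ranges of $p(x)$ into a
bundle of rank $N$ over $\R^d/\Z^d$, whose sections obey
$\xi(x+n)=G_n(x)\xi(x)$. The operator $p\,(d+i\pi x\cdot\Theta\,dx)$
preserves this condition. It is a connection with curvature
$\mathcal F=2\pi i\,\Theta+R$.

Let $\mu$ be the average of the closed form $\tr e^{\mathcal F/2\pi i}$
over the torus. Its coefficients are integrals of a Chern character
over coordinate subtori. By the index theorem \cite{AS} they are
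indices of twisted Dirac operators, hence integers. Finally,
$e^{-\Theta}\mu$ is the average of $\tr e^{R/2\pi i}$, whose part of
degree $2r$ is bounded by $N(C\delta)^r$.
\end{proof}

\section{Optimality of the fuzzy tori}
\label{sec:opt}

In this section we deduce $c\rho_N\le\delta_N$. A flat form need not be
a multiple of any $e^{\Theta'}$. We first split off such a multiple,
losing a constant factor in the size, and then remove this loss by a
descent. We use the description of $\calS$ as a spinor module of
$O(d,d)$, familiar from Morita equivalence \cite{RS}.

For $v=(k,l)$ and $v'=(k',l')$ in $\R^d\oplus\R^d$, put
\[
 B(v,v')=k\cdot l'+k'\cdot l,\qquad
 \gamma(v)=\iota_k+l\wedge{},\qquad \sigma(k,l)=(l,k).
\]
Then $\{\gamma(v),\gamma(v')\}=B(v,v')$ and
$\gamma(v)^\dagger=\gamma(\sigma v)$, so $\|\gamma(v)\|\le|v|$. The
lattice $\Gamma=\Z^d\oplus\Z^d$ is even and unimodular for $B$, and
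$\gamma(\Gamma)$ preserves $\calS_\Z$. Also
\begin{equation}
 e^{-\Theta}\gamma(k,l)\,e^{\Theta}=\gamma(k,l-\Theta k).
 \label{eq:shear}
\end{equation}
Given $\Theta$ and $\tau>0$, rescale vectors and forms by
\[
 v^\tau=\bigl(\tau^{1/2}k,\ \tau^{-1/2}(l-\Theta k)\bigr),\qquad
 \nu^\tau=\tau^{d/4}\sum_r\tau^{-r/2}[e^{-\Theta}\nu]_r .
\]
The first map preserves $B$, the second has determinant one, and
$(\gamma(v)\nu)^\tau=\gamma(v^\tau)\nu^\tau$. Write
$|v|_\tau=|v^\tau|$ and $|\nu|_\tau=|\nu^\tau|$, with the induced
operator norm $\|\cdot\|_\tau$, and put
\[
 \kappa(\nu)=\tau^{d/4}|\rk\nu|\big/|\nu|_\tau\le1 .
\]
A $(\Theta,\tau)$-flat form has $\kappa\ge c$.

A \emph{frame} is a basis $e_1,\dots,e_d,f_1,\dots,f_d$ of $\Gamma$
with $B(e_i,e_j)=B(f_i,f_j)=0$ and $B(e_i,f_j)=\delta_{ij}$. It defines
commuting idempotents
\[
 \Pi_I=\prod_{i\in I}\gamma(f_i)\gamma(e_i)
 \prod_{i\notin I}\gamma(e_i)\gamma(f_i),\qquad I\subset\{1,\dots,d\},
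\]
which preserve $\calS_\Z$ and sum to one. The operators $\gamma(f_i)$
and $\gamma(e_i)$ identify the lattices $\Pi_I\calS_\Z$ with each
other, so each has rank one. If $b_\emptyset$ generates
$\Pi_\emptyset\calS_\Z$, the forms
$b_I=\prod_{i\in I}\gamma(f_i)\,b_\emptyset$ are a basis of $\calS_\Z$.

Each $b_I$ is annihilated by the rational isotropic $d$-plane spanned
by the $f_i$ with $i\in I$ and the $e_i$ with $i\notin I$. If
$\rk b_I\neq0$, this plane contains no non-zero vector $(0,l)$. It is
then the graph of a rational antisymmetric $\Theta'$, and
eq.(\ref{eq:shear}) gives $b_I=(\rk b_I)e^{\Theta'}$.

The integral multiples of $e^{\Theta'}$ are generated by
$N(\Theta')e^{\Theta'}$. Indeed, in the block form the coefficients of
$e^{\Theta'}$ are the products of the $p_r/q_r$ over subsets of blocks.
For each prime, the subset on which it divides $q_r$ yields its full
power in $N(\Theta')$. Reading off the parts of $b_I^\tau$ of degrees
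$0$ and $2$, we obtain
\begin{equation}
 N(\Theta')\le\tau^{-d/4}|b_I|_\tau,\qquad
 \|\Theta-\Theta'\|\le\tau/\kappa(b_I).
 \label{eq:read}
\end{equation}

We need a nearly orthogonal frame. Its existence is classical reduction
theory \cite{Borel}. We prove it in a variational form, related to the
canonical polygon of \cite{Grayson}, that will be used again in
Section~\ref{sec:rate}. For a frame, let $o_j$ and $a_j$ be the
orthonormal vectors and the lengths given by the Gram--Schmidt process
applied to $e_1^\tau,\dots,e_d^\tau$. Put $y_j=-\log a_j$. Let
$\mathcal C$ be the set of $\lambda\in\R^d$ with
$\lambda_j-\lambda_{j+1}\ge1$ for $1\le j\le d$, where
$\lambda_{d+1}=0$. Define
\begin{equation}
 \Phi=\sup\{2\lambda\cdot y-|\lambda|^2:
 \text{ all frames},\ \lambda\in\mathcal C\}.
 \label{eq:Phi}
\end{equation}

\begin{lemma}\label{lem:red}
The supremum is attained by a frame and a $\lambda$ for which
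$|\lambda-y|\le C$ and
\[
 -C\le y_j\le y_i+C\quad(i\le j),\qquad
 |e_j|_\tau\le Ce^{-y_j},\qquad |f_j|_\tau\le Ce^{y_j}.
\]
In particular $\|\Pi_I\|_\tau\le C$.
\end{lemma}

\begin{proof}
We have
\[
 \lambda\cdot y=-\sum_j(\lambda_j-\lambda_{j+1})\log(a_1\cdots a_j),
\]
and $a_1\cdots a_j$ is the length of a non-zero vector in a fixed
lattice, the rescaled $\bigwedge^j\Gamma$. So a lower bound on
$2\lambda\cdot y-|\lambda|^2$ confines $\lambda$ to a compact set and
$y$ to a finite set. The supremum is therefore attained.

Make an integral unipotent triangular change of the $e_j$, with the
dual change of the $f_j$. This keeps $y$, and we can arrange
\[
 e_j^\tau=a_jo_j+\sum_{i<j}r_{ij}a_io_i,\qquad|r_{ij}|\le\tfrac12 .
\]
The vectors $o_i,\sigma o_i$ form an orthonormal basis, because the
span of the $o_i$ is isotropic. The frame relations give
\[
 f_j^\tau=a_j^{-1}\sigma o_j+\sum_{i>j}r'_{ji}a_i^{-1}\sigma o_i
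 +\sum_iz_{ji}e_i^\tau .
\]
Here $r'$ is the inverse of the unipotent matrix $r$, so it is bounded,
and $z$ is antisymmetric. Adding an integral antisymmetric matrix to
$z$ gives another frame, so we may assume $|z_{ji}|\le\frac12$.

For $j<d$, exchanging the indices $j$ and $j+1$ changes only the
product $a_1\cdots a_j$. It replaces $a_j^2$ by at most
$a_{j+1}^2+a_j^2/4$, so maximality forces $a_j^2\le\frac43a_{j+1}^2$.
Exchanging $e_d$ and $f_d$ replaces $a_d$ by $1/a_d$, so $a_d\le1$. The
bounds on $y_j$, $e_j$ and $f_j$ follow. Finally, $\lambda$ is the
point of $\mathcal C$ nearest to $y$, and
$y+2(d,d-1,\dots,1)\in\mathcal C$.
\end{proof}

For this frame and any $\nu$ with $\rk\nu\ne0$, the decomposition
$\nu=\sum\Pi_I\nu$ gives an $I$ with
\begin{equation}
 |\rk\Pi_I\nu|\ge2^{-d}|\rk\nu|,\qquad\text{and hence}\qquad
 \kappa(b_I)\ge c\,\kappa(\nu).
 \label{eq:pick}
\end{equation}
Apply this to a $(\Theta,\tau)$-flat form $\mu$ of rank $N$. Since
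$\Pi_I\mu$ is a non-zero integer multiple of $b_I$, we have
$|b_I|_\tau\le C|\mu|_\tau\le CN\tau^{d/4}$. By eq.(\ref{eq:read})
there is a rational $\Theta'$ with
\begin{equation}
 \|\Theta-\Theta'\|\le C\tau,\qquad N(\Theta')\le CN.
 \label{eq:rough}
\end{equation}
The next lemma removes the second constant. For $d=2$ its step is the
passage from a fraction to a nearby one of smaller denominator.

\begin{lemma}\label{lem:desc}
Let $\Theta'$ be rational, and let $\mu$ be a $(\Theta',\tau)$-flat
form of rank $N<N(\Theta')$. Then there is a rational $\Theta''$ with
\[
 \|\Theta''-\Theta'\|\le C\tau,\qquad
 N(\Theta'')\le\max\{N,\ N(\Theta')/2\}.
\]
\end{lemma}

\begin{proof}
Put $n=N(\Theta')$ and $x=N/n<1$, and use the norms based at $\Theta'$.
By Hermite's inequality, $K(\Theta')$ has a basis $k_i$ whose dual
basis satisfies $|k_i||k_i^*|\le C$. The vectors
$e_i=(k_i,\Theta'k_i)$ span a primitive isotropic sublattice of
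$\Gamma$. By unimodularity there are $f_i'\in\Gamma$ with
$B(f_i',e_j)=\delta_{ij}$, and
\[
 f_i=f_i'-\tfrac12B(f_i',f_i')e_i-\sum_{j<i}B(f_i',f_j')e_j
\]
completes the $e_i$ to a frame. We can write
$f_i=(0,k_i^*)+\sum_jz_{ij}e_j$ with $z$ rational and antisymmetric,
and arrange $|z_{ij}|\le\frac12$ as before. Put
\[
 \ell_i=|e_i|_\tau=\tau^{1/2}|k_i|,\qquad s_{ij}=|z_{ij}|\ell_i\ell_j .
\]

Here $b_\emptyset=ne^{\Theta'}$. By eq.(\ref{eq:shear}), conjugation by
$e^{-\Theta'}$ turns $\gamma(f_i)$ into
$k_i^*\wedge{}+\sum_jz_{ij}\iota_{k_j}$. Wick's theorem gives
$\rk b_I=\pm n\Pf(z_I)$ for even $|I|$, where $z_I$ is the principal
submatrix, and $\rk b_I=0$ for odd $|I|$. Moreover, for integers $p,m$
with $\zeta=p+mz_{ij}\ne0$,
\[
 p\,b_\emptyset+m\gamma(f_i)\gamma(f_j)b_\emptyset=n\zeta\,e^{\Theta''},
 \qquad\Theta''=\Theta'+\frac m\zeta\,k_i^*\wedge k_j^* .
\]
This form is integral, so
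\begin{equation}
 N(\Theta'')\le n|\zeta|,\qquad
 \|\Theta''-\Theta'\|\le\frac{C\tau|m|}{|\zeta|\,\ell_i\ell_j}.
 \label{eq:step}
\end{equation}
If some $s_{ij}$ is at least a given constant depending only on $d$,
the choice $(p,m)=(0,1)$ proves the lemma.

We may therefore assume that all $s_{ij}\le1$. Then
$|f_i|_\tau\le C/\ell_i$, so $\|\Pi_I\|_\tau\le C$. Expand
$\mu=\sum m_Ib_I$ with integers $m_I$. From
$\prod_{i\in I}\gamma(e_i)\,\Pi_I\mu=\pm m_Ib_\emptyset$ and
$|\mu|_\tau\le Cx|b_\emptyset|_\tau$ we get
\[
 |m_I|\le C_0\,x\prod_{i\in I}\ell_i ,
\]
where we take $C_0\ge1$.

Call a pair $\{i,j\}$ \emph{long} if $\ell_i\ell_j\ge1/C_0$. Let $s$ be
the largest $s_{ij}$ over long pairs, with $s=0$ if there are none. If
$I\ne\emptyset$ and $m_I\neq0$, then $\prod_{i\in I}\ell_i\ge1/C_0$, so
every pairing of $I$ contains a long pair. Expanding the Pfaffians in
$\rk\mu=\sum m_I\rk b_I$ now gives
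\[
 |x-m_\emptyset|\le C_1xs .
\]
If $s\ge1/(4C_1)$, we again take $(p,m)=(0,1)$. Otherwise the integer
$m_\emptyset$ lies between $3x/4$ and $5x/4$, so it equals $1$, and
$0<1-x\le C_1s<\frac14$. Take a long pair with $s_{ij}=s$. Put $p=1$,
and let $m$ have the sign opposite to $z_{ij}$, with
\[
 |m|=\Bigl\lceil\frac{1-x}{|z_{ij}|}\Bigr\rceil
 \le C_1\ell_i\ell_j+1\le C\ell_i\ell_j .
\]
Then $\frac14<\zeta\le x$. Eq.(\ref{eq:step}) gives $N(\Theta'')\le N$
and $\|\Theta''-\Theta'\|\le C\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:opt}]
Only $\rho_N\le C\delta_N$ remains. Since $\rho_N\le\rho_1\le C$, we
may assume that $\delta_N$ is small. Take a small $\delta>\delta_N$.
Lemma~\ref{lem:ch} gives a $(\Theta,C\delta)$-flat form $\mu$ of some
rank $N'\le N$. Eq.(\ref{eq:rough}) gives $\Theta'$ within $C\delta$ of
$\Theta$, with $N(\Theta')\le CN'$.

The form $\mu$ is also $(\Theta',C\delta)$-flat, so
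Lemma~\ref{lem:desc} applies while $N(\Theta')>N'$. Each application
either halves the size or brings it down to at most $N'$. The number of
applications is thus bounded in terms of $d$, and each multiplies the
constants by a bounded factor. We end with $\rho_N\le\rho_{N'}\le
C\delta$. Now let $\delta$ decrease to $\delta_N$.
\end{proof}

\section{Rate of convergence}
\label{sec:rate}

By Theorem~\ref{th:opt}, it suffices to prove Theorem~\ref{th:rate} for
$\rho_N$. This is a question of rational approximation on the variety
of pure spinors. It belongs to the theory of approximation on flag
varieties of de Saxc\'e \cite{dS}, which determines almost-everywhere
exponents. For $d\le3$ it is classical, and for $d=4$ the variety is a
quadric, treated in \cite{FKMS}. We give direct proofs of what we need.

Put $\tau=e^{-t}$ with $t\ge1$, and use the frame of
Lemma~\ref{lem:red}. Set
\[
 h_I=\sum_{j\in I}y_j-\frac12\sum_jy_j .
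\]
Every non-zero $v\in\Gamma$ has $|v|_\tau\ge\tau^{1/2}$, so $|y|$ and
the $|h_I|$ are at most $Ct$.

The $b_I^\tau$ span a lattice of covolume one, and their dual vectors
have lengths $\|\Pi_I\|_\tau/|b_I|_\tau$. Hadamard's inequality
therefore gives $\prod_I|b_I|_\tau\le C$. Applying the $\gamma(f_i)$
and the $\gamma(e_i)$ shows that $|b_I|_\tau$ is comparable to
$|b_\emptyset|_\tau\exp\sum_{i\in I}y_i$. Taking the product over $I$,
we obtain
\begin{equation}
 |b_I|_\tau\le Ce^{h_I}.
 \label{eq:bI}
\end{equation}

\begin{proof}[Proof of (b) and (c)]
Suppose that for some $s\ge0$ and $c'>0$,
\begin{equation}
 \dist(\Theta k,\Z^d)\ge c'|k|^{-1-s}\qquad(0\ne k\in\Z^d).
 \label{eq:dio}
\end{equation}
Primed constants may depend on $\Theta$ and $s$. We claim that
\begin{equation}
 c'N^{-(4+2s)/d}\le\rho_N\le C'N^{-8/(d(2+s))}.
 \label{eq:two}
\end{equation}
If $N(\Theta')\le N$, Minkowski's theorem gives a non-zero
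$k\in K(\Theta')$ with $|k|\le CN^{2/d}$. Since
$\dist(\Theta k,\Z^d)\le\|\Theta-\Theta'\||k|$, the lower bound
follows.

For the upper bound, let $0\ne v=(k,l)\in\Gamma$. If $k=0$ or
$|k|\ge\tau^{-1/2}$, then $|v|_\tau\ge1$. Otherwise
$|v|_\tau^2\ge2|k||l-\Theta k|\ge c'\tau^{s/2}$. Hence
$y_j\le st/4+C'$ and $h_I\le dst/8+C'$. Apply eq.(\ref{eq:pick}) to
$\nu=e^\Theta$, which has $\kappa=1$. Eqs.(\ref{eq:read}) and
(\ref{eq:bI}) give $\Theta'$ with $\|\Theta-\Theta'\|\le C\tau$ and
$N(\Theta')\le C'\tau^{-d(2+s)/8}$. This proves eq.(\ref{eq:two}).

In case (c), eq.(\ref{eq:dio}) holds with $s=0$. For (b), we show that
it holds almost everywhere for each $s>0$. Write $k=nk'$ with $k'$
primitive and $n\ge1$. If $|\Theta k-l|<1/|k|$ with $l\in\Z^d$, then
$|k\cdot l|<1$, so $l\perp k$. The map $\Theta\mapsto\Theta k$ is a
surjective homomorphism from antisymmetric matrices modulo integers
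onto the torus $k^\perp/(k^\perp\cap\Z^d)$, which has volume $|k'|$.
Thus $\dist(\Theta k,\Z^d)<|k|^{-1-s}$ has probability at most
\[
 C\,n^{-(1+s)(d-1)}\,|k'|^{-d-s(d-1)} .
\]
This is summable over $n$ and $k'$. Almost every $\Theta$ is also
non-degenerate, so the Borel--Cantelli lemma gives eq.(\ref{eq:dio}).
Now let $s\to0$ along a sequence.
\end{proof}

\begin{proof}[Proof of (a)]
Regard $\Phi$ in eq.(\ref{eq:Phi}) as a function of $t$. For a fixed
frame write $o_j=(\alpha_j,\beta_j)$. Increasing $t$ acts on rescaled
vectors with generator $\mathrm{diag}(-\frac12,\frac12)$.
Differentiating $\log(a_1\cdots a_j)$ gives
\[
 \dot y_j=\tfrac12-|\beta_j|^2 .
\]
So $|\dot y_j|\le\frac12$. The maximizing $\lambda$ is locally bounded,
and hence $\Phi$ is locally Lipschitz.

Also $\Phi=|y|^2-|\lambda-y|^2\ge-C$. There are therefore arbitrarily
large $t$ at which $\dot\Phi$ exists and $\dot\Phi\ge-1$. Fix such a
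$t$, with the frame and $\lambda$ of Lemma~\ref{lem:red}. The function
$2\lambda\cdot y-|\lambda|^2$ touches $\Phi$ from below at $t$, so
$2\lambda\cdot\dot y\ge-1$. Since $|\lambda-y|\le C$, we get
$y\cdot\dot y\ge-C$.

The forms
\[
 \psi_I=\prod_{i\in I}\gamma(\sigma o_i)\,
 b_\emptyset^\tau/|b_\emptyset|_\tau
\]
are the orthonormal occupation number basis for the annihilators
$\gamma(o_j)$. Put $p_I=(\rk\psi_I)^2$, so that $\sum p_I=1$.
Evaluating the number operators on the form $1$ gives
$|\beta_j|^2=|\gamma(o_j)1|^2=\sum_{I\ni j}p_I$. Consequently
\begin{equation}
 \sum_Ip_Ih_I=-y\cdot\dot y\le C .
 \label{eq:avg}
\end{equation}

For $j<i$ we have $B(\sigma o_i,e_j^\tau)=0$. So $\sigma o_i$ lies in
the span of $e_1^\tau,\dots,e_d^\tau,f_i^\tau,\dots,f_d^\tau$, all of
which have length at most $Ce^{y_i}$. A product of $\gamma$'s of frame
vectors sends $b_\emptyset$ to zero or to some $\pm b_J$. Using
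eq.(\ref{eq:bI}) for $b_\emptyset$, we see that $\psi_I$ is a
combination of forms $b_J^\tau$ with $|b_J|_\tau\le Ce^{h_I}$.

If $p_I>0$, apply eq.(\ref{eq:pick}) to the $\nu$ with
$\nu^\tau=\psi_I$. One of these $b_J$ then has
$\kappa(b_J)\ge c\sqrt{p_I}$. Eq.(\ref{eq:read}) gives a rational
$\Theta'$ with
\[
 \|\Theta-\Theta'\|\le C\tau p_I^{-1/2},\qquad
 N(\Theta')\,\|\Theta-\Theta'\|^{d/4}
 \le C\exp\bigl(h_I-\tfrac d8\log p_I\bigr).
\]
By eq.(\ref{eq:avg}) and the bound $-\sum p_I\log p_I\le d\log2$,
\[
 \sum_Ip_I\bigl(h_I-\tfrac d8\log p_I\bigr)\le C .
\]
The terms with $p_I<1/t$ contribute at least $-C$, because
$|h_I|\le Ct$. The remaining terms have total weight at least $\frac12$
for large $t$. So one of them has $h_I-\frac d8\log p_I\le C$. Its
$\Theta'$ satisfies
\[
 \|\Theta-\Theta'\|\le CN(\Theta')^{-4/d},\qquad
 \|\Theta-\Theta'\|\le C\sqrt t\,e^{-t}.
\]
Since $\Theta$ is not rational, $N(\Theta')\to\infty$ as
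$t\to\infty$.
\end{proof}

\section{Summary and discussion}

The projection method of \cite{KU} can be carried out with unitary
plane waves on a torus of any dimension. The matrix elements do not
depend on $N$, and the projected plane waves span all matrices. Along a
sequence of sizes, products converge in operator norm and traces
converge as well. For non-degenerate $\Theta$, no unitary matrices of
the same or smaller size improve the error by more than a factor
depending on $d$. For a typical torus, an accuracy $\delta$ requires
matrices of size $\delta^{-d/4+o(1)}$, and this size suffices.

In two dimensions the constant is sharp too. Let $\Theta=\theta\Sigma$,
and let $P$ have rank $N$ and $\varepsilon=\varepsilon(P)<\frac13$.
Since $\|A_i^{-1}\|\le(1-\varepsilon)^{-1/2}$, eq.(\ref{eq:AA}) shows
that $e^{-2\pi i\theta}A_1A_2A_1^{-1}A_2^{-1}$ is within
$2\varepsilon/(1-\varepsilon)$ of the identity. Taking the determinant,
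as in \cite{EL}, gives
\[
 2\pi\dist(N\theta,\Z)\le N\arcsin\frac{2\varepsilon}{1-\varepsilon}.
\]
For irrational $\theta$, apply Theorem~\ref{th:reg} to the convergents
$p/N$. It gives $\varepsilon(P_N)=(\pi+o(1))|\theta-p/N|$, which is
asymptotically the least value possible at that rank. For
$|k_1|,|k_2|\le N/2$ the Gaussian factor in eq.(\ref{eq:gauss}) is at
least $e^{-\pi/4}$. The basis is thus uniformly well conditioned even
without normalization.

The passage to a subsequence cannot be avoided. If $P_N$ and $P_{N+1}$
both have error at most $\varepsilon$, their difference has rank one
and error at most $4\varepsilon$. Hence
$24\varepsilon\ge\delta_1=\max|1-e^{2\pi i\Theta_{ij}}|$, which is
positive unless $\Theta$ is an integer matrix. We have not tried to
make the subsequence dense. The representation in
Theorem~\ref{th:reg} is built as a limit, and we do not claim that it
is the Schr\"odinger representation. Our statements concern fields,
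products and traces, and do not address the path integral.

We end with area-preserving diffeomorphisms, for which the projection
tried in \cite{KU} gave dependent matrices. Take $d=2$, $\Theta=0$ and
$\Theta^m=\Sigma/m$ in Theorem~\ref{th:reg}. The error in
eq.(\ref{eq:close}) is at most $N^{-2}$, and
$[w_k,w_l]=2i\sin(\pi k\cdot\Sigma l/N)\,w_{k+l}$. For fixed $k,l$ it
follows that
\[
 \Bigl\|\frac N{2\pi i}\,[\wT_k,\wT_l]
 -(k_1l_2-k_2l_1)\,\wT_{k+l}\Bigr\|=O(1/N)
\]
along the subsequence. So the Poisson algebra is recovered in norm, as
in Toeplitz quantization \cite{BMS}, from matrices that span the full
matrix algebra and whose entries do not depend on $N$. The operators
being projected here commute with each other, and the bracket arises
from the projection alone.

\end{document}
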